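\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Res}{Theorem}
\newtheorem{CorRes}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\title{A short proof of the sharp isoperimetric inequality for small volumes under an upper bound on the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\sc abstract}. Let $(M^n,g)$ be complete, with bounded sectional curvature and positive injectivity radius, and suppose that $\sup Sc_g<n(n-1)k_0$. A theorem of Nardulli and Osorio Acevedo says that a set of small volume in $M$ has larger perimeter than the ball of equal volume in the space form of curvature $k_0$. We give a short proof. Beyond the basic theory of finite perimeter sets, it uses only Wulff's inequality and Anderson's $C^{1,\alpha}$ charts. It needs a lower Ricci bound in place of the bounds on sectional curvature, and it gives the strict inequality below a uniform threshold.

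\medskip
\noindent{\it Key Words:} Isoperimetric comparison, small volumes, scalar curvature, bounded geometry, Wulff's inequality.

\medskip
\centerline{\bf AMS subject classification:}
\centerline{49Q20, 53C21, 53C20.}

\tableofcontents

\section{Introduction}

Precise definitions and statements are in Section \ref{Sec:Main}. The isoperimetric profile $I_M(v)$ of a Riemannian manifold $(M^n,g)$ is the infimum of the perimeters of the sets of volume $v$. For small $v$ a geodesic ball is a natural competitor, and the first correction to its Euclidean perimeter is a multiple of the scalar curvature at its center. This suggests the following question.

\begin{Question}
Does an upper bound on the scalar curvature give the corresponding lower bound on $I_M(v)$ for small $v$?
\end{Question}

Morgan and Johnson \cite{MJ} proved a comparison for small volumes on compact manifolds under an upper bound on the sectional curvature. Under that kind of hypothesis, proofs of the generalized Cartan--Hadamard conjecture for all volumes have recently been announced \cite{OAI,ADNR}, but they do not address a bound on the scalar curvature alone. For compact manifolds the question was answered by Druet.

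\begin{Thm}[Theorem 2 of \cite{Dru}]\label{Thm:Druet}
If $(M^n,g)$ is compact and $Sc_g<n(n-1)k_0$, then every set of sufficiently small positive volume has larger perimeter than the ball of equal volume in the simply connected space form of curvature $k_0$.
\end{Thm}

Druet's proof is a blow-up analysis of $p$-Laplace equations as $p\to1$. Nardulli \cite{Nar} obtained the expansion of $I_M$ by means of pseudo-bubbles, under higher order bounds on the metric. Nardulli and Osorio Acevedo \cite{NO} extended Theorem \ref{Thm:Druet} to complete manifolds with bounded sectional curvature and positive injectivity radius. They combine a uniform version of the blow-up analysis with isoperimetric regions in limit manifolds, a diameter estimate for those regions, and smoothing by the Ricci flow. More recently Morpurgo, Nardulli and Qin \cite{MNQ} carried out the blow-up analysis in harmonic coordinates. For bounded Ricci curvature and positive injectivity radius they obtain $I_M(v)\ge I_{\R^n}(v)-Cv$, an estimate too coarse to detect the scalar curvature.

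We prove the theorem of \cite{NO}, and reach the scalar curvature term under the hypotheses of \cite{MNQ}, by three short arguments.
\begin{enumerate}
\item A bounded subset of $\R^n$ with almost optimal perimeter is close to a ball. We cut it with a hyperplane and apply Wulff's inequality to the two pieces (Lemma \ref{Lem:Round}).
\item For such a set, the first order effect of a perturbation of the metric is a positively weighted integral of the scalar curvature. This takes two integrations by parts (Proposition \ref{Prop:Flat}).
\item A counterexample $\Omega$ of small volume contains a counterexample of small diameter. We find it by minimizing among the \emph{subsets of $\Omega$}, so that no volume can escape to infinity (Lemma \ref{Lem:Subset}).
\end{enumerate}
No blow-up analysis, isoperimetric region, limit manifold or flow appears.

The ingredients have precedents. That almost optimal sets become round, so that only the trace of the curvature survives, is already the mechanism of \cite{Dru}. Lemma \ref{Lem:Round} is a weak form of the quantitative isoperimetric inequalities of Hall \cite{Hal}, Fusco, Maggi and Pratelli \cite{FMP}, and Fusco and Julin \cite{FJ}; we prove it directly, and control the normal through the divergence theorem as in \cite{FJ}. Stability estimates are applied to problems of small mass in \cite{FM}. The linearization in the second argument is akin to the computation of Fan, Shi and Tam \cite{FST} for large coordinate spheres, and its weight $1-|x|^2$ is, up to a factor, the potential of Miao and Tam \cite{MT}. Wang and Wang \cite{WW} use the same normalization of charts, and a similar pairing with quadratic $C^1$ error, for the volume of geodesic balls. The third argument uses the variational problem of Cheeger sets and a standard density estimate, in the spirit of Bucur's subsolutions \cite{Buc}.

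\section{Main results}\label{Sec:Main}

All manifolds are smooth, without boundary, and of dimension $n\ge2$. We write $V_g$, $P_g$, $Ric_g$, $Sc_g$ and $inj_M$ for volume, perimeter, Ricci curvature, scalar curvature and injectivity radius, and $S_g:=\sup_MSc_g$. Geodesic balls are denoted by $B_g(p,s)$. The perimeter of a ball of volume $v$ in the simply connected space form of curvature $k_0$ is $I_{k_0}(v)$.

In $\R^n$, with its Euclidean metric $\xi$, we write $|E|$ and $P(E)$ for volume and perimeter, $\partial^*E$ for the reduced boundary and $\nu$ for the outer unit normal. Integrals over $\partial^*E$ are taken with respect to $\mathcal H^{n-1}$. The ball of radius $R$ about the origin is $B_R$, and
\[
B:=B_1,\qquad \omega_n:=|B|,\qquad c_n:=n\omega_n^{1/n},\qquad \gamma_n:=\frac1{2n(n+2)\omega_n^{2/n}}.
\]
We use freely the compactness, semicontinuity, slicing and divergence theorems for finite perimeter sets \cite[Chapters 12--16]{Mag}.

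\begin{Def}[\cite{NO}]
A complete manifold with $inj_M>0$ has \textbf{mild bounded geometry} if its Ricci curvature is bounded below. It has \textbf{strong bounded geometry} if its sectional curvature is bounded on both sides.
\end{Def}

\begin{Res}[Uniform lower bound for small volumes]\label{Res:Bound}
Let $(M^n,g)$ be complete, with $|Ric_g|\le\Lambda g$ and $inj_M\ge i_0>0$. There are $v_*,C_*>0$, depending only on $n,\Lambda,i_0$, such that every finite perimeter set $\Omega$ of volume $v\in(0,v_*]$ satisfies
\begin{equation}\label{Eq:Main}
P_g(\Omega)\ge c_nv^{\frac{n-1}n}\left(1-\gamma_nS_gv^{\frac2n}-C_*v^{\frac9{4n}}\right).
\end{equation}
\end{Res}

\begin{Res}[Sharp comparison in mild bounded geometry]\label{Res:Comparison}
Let $(M^n,g)$ be complete, with $Ric_g\ge(n-1)kg$, $inj_M\ge i_0>0$ and $S_g<n(n-1)k_0$. There is $c=c(n,k,k_0,i_0)>0$ such that every finite perimeter set $\Omega$ with
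\[
0<V_g(\Omega)\le\tilde v_0:=c\,\bigl[n(n-1)k_0-S_g\bigr]^{4n}
\]
satisfies $P_g(\Omega)>I_{k_0}(V_g(\Omega))$.
\end{Res}

\begin{Rem}
Strong bounded geometry implies mild bounded geometry. Hence Theorem \ref{Res:Comparison} contains the main comparison theorem of \cite{NO}, with a threshold depending on the same parameters $n,k,k_0,inj_M,S_g$. There the strict inequality requires a second, smaller threshold that depends also on $I_M$; here one threshold suffices. The choice $k_0=0$ gives the Euclidean isoperimetric inequality for small volumes when $S_g<0$.
\end{Rem}

\begin{Rem}
The November 2016 version of \cite{NO} also displays a formula for $\tilde v_0$ in terms of $n,k_0,S_g$ alone. We do not prove that clause, because no such formula can hold. Take $k_0=1$ and the flat cylinder $S^1_\ell\times\R^{n-1}$, where the circle has length $\ell$. The product of $S^1_\ell$ with a ball, chosen to have total volume $v$, has perimeter $(n-1)(\omega_{n-1}\ell)^{\frac1{n-1}}v^{\frac{n-2}{n-1}}$. For fixed $v$ this tends to $0$ with $\ell$. So the threshold must depend on the injectivity radius.
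\end{Rem}

\begin{CorRes}[Expansion of the profile]\label{Cor:Expansion}
If $(M^n,g)$ has mild bounded geometry and $S_g<\infty$, then as $v\to0^+$
\[
I_M(v)=c_nv^{\frac{n-1}n}\left(1-\gamma_nS_gv^{\frac2n}+o\bigl(v^{\frac2n}\bigr)\right).
\]
\end{CorRes}

\section{Nearly Euclidean metrics and the inequality for small diameters}

We quote two classical results.

\begin{Thm}[Wulff's inequality, {\cite[Chapter 20]{Mag}}]
Let $K\subset\R^n$ be compact and convex with nonempty interior, and put $H_K(\nu):=\max_{y\in K}y\cdot\nu$. Every bounded finite perimeter set $F$ satisfies
\begin{equation}\label{Eq:Wulff}
\int_{\partial^*F}H_K(\nu)\ge n|K|^{\frac1n}|F|^{\frac{n-1}n}.
\end{equation}
\end{Thm}

The origin need not belong to $K$, since $\int_{\partial^*F}\nu=0$. For $K=\bar B$ this is the Euclidean isoperimetric inequality.

\begin{Thm}[Anderson \cite{And}; see also {\cite[Theorem 1.2]{Heb}}]\label{Thm:Anderson}
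Given $n,\Lambda,i_0$ and $\alpha\in(0,1)$, there are $\rho_0,Q>0$ with the following property. If $(M^n,g)$ is complete, $|Ric_g|\le\Lambda g$ and $inj_M\ge i_0$, then every point of $M$ is the origin of a smooth chart, parametrized by $B_{\rho_0}$, in which $\frac12\xi\le g\le2\xi$ and $\|g_{ij}\|_{C^{1,\alpha}}\le Q$.
\end{Thm}

In the next two statements $R\ge1$, and all constants depend only on $n$ and $R$. We call a finite perimeter set $E\subset B_R$ \textbf{normalized} if $|E|=\omega_n$ and $\int_Ex\,dx=0$. Its \textbf{deficit} is $\delta:=P(E)-n\omega_n\ge0$.

\begin{Lemma}[Small deficit implies roundness]\label{Lem:Round}
If $E\subset B_R$ is normalized, then
\[
|E\triangle B|+\int_{\partial^*E}|\nu-x|\le C\bigl(\delta^{1/6}+\delta\bigr).
\]
\end{Lemma}

\begin{proof}
The left side is at most $C(1+\delta)$, which settles the case where $\delta$ is not small. It therefore suffices to bound it by $C\sqrt\eta$ whenever $\delta\le\eta^3$ and $0<\eta\le\frac14\min\{1,\omega_n\}$.

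\paragraph{Step 1} \emph{The slices of $E$ are almost as large as those of $B$.} Let $m(t):=|E\cap\{x_1<t\}|$. This function is Lipschitz, and $m'(t)$ is the area of the slice $E\cap\{x_1=t\}$ for almost every $t$. Define $\tau:[0,\omega_n]\to[-1,1]$ by $|B\cap\{x_1<\tau(a)\}|=a$, and set $\tau(a):=1$ for $a>\omega_n$. Let $T$ be the interval on which $\eta\le m\le\omega_n-\eta$. For $t\in T$ and $m=m(t)$, apply \eqref{Eq:Wulff} to the two pairs
\begin{align*}
F&=E\cap\{x_1<t\},& K&=\bar B\cap\{x_1\le\tau(m+\eta^2)\},\\
F&=E\cap\{x_1>t\},& K&=\bar B\cap\{x_1\ge\tau(m)\}.
\end{align*}
In both cases $H_K\le1$ on unit vectors. On the slice, $H_K(\nu)$ equals $\tau(m+\eta^2)$ in the first case and $-\tau(m)$ in the second. Adding the two inequalities gives, for almost every $t\in T$,
\[
P(E)+\bigl(\tau(m+\eta^2)-\tau(m)\bigr)m'\ge nm\Bigl(1+\frac{\eta^2}m\Bigr)^{\frac1n}+n(\omega_n-m)\ge n\omega_n+\eta^2-\eta^3.
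\]
The last step uses $n(1+z)^{1/n}\ge n+z(1-z)$ with $z=\eta^2/m\le\eta$. Put $\Phi(a):=\eta^{-2}\int_a^{a+\eta^2}\tau$. Since $P(E)\le n\omega_n+\eta^3$, we have shown that $(\Phi\circ m)'\ge1-2\eta$ almost everywhere on $T$. Thus
\begin{equation}\label{Eq:Slices}
(1-2\eta)|s-t|\le|\Phi(m(s))-\Phi(m(t))|\qquad\text{for }s,t\in T.
\end{equation}

\paragraph{Step 2} \emph{The second moment of $E$ is almost minimal.} The map $x\mapsto m(x_1)$ carries Lebesgue measure on $E$ to Lebesgue measure on $[0,\omega_n]$. In particular $|E\cap\{x_1\notin T\}|=2\eta$. The map $\tau$ carries Lebesgue measure on $[0,\omega_n]$ to the distribution of $x_1$ on $B$. Moreover $|\Phi|\le1$ and
\[
\int_0^{\omega_n}|\Phi-\tau|\le\int_0^{\omega_n}\bigl(\tau(a+\eta^2)-\tau(a)\bigr)\,da\le2\eta^2.
\]
Since $E\subset B_R$ has barycenter $0$, these facts and \eqref{Eq:Slices} yield
\begin{align*}
2\omega_n\int_Ex_1^2=\iint_{E\times E}(x_1-y_1)^2&\le\iint_{[0,\omega_n]^2}\bigl(\Phi(a)-\Phi(b)\bigr)^2+C\eta\\
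&\le\iint_{[0,\omega_n]^2}\bigl(\tau(a)-\tau(b)\bigr)^2+C\eta=2\omega_n\int_Bx_1^2+C\eta.
\end{align*}
The same holds for the other coordinates. Summing, and using $|E|=|B|$,
\begin{equation}\label{Eq:Moment}
\int_{E\triangle B}\bigl||x|^2-1\bigr|=\int_E|x|^2-\int_B|x|^2\le C\eta.
\end{equation}
The shell where $\bigl||x|^2-1\bigr|<\sqrt\eta$ has volume at most $C\sqrt\eta$. Hence $|E\triangle B|\le C\sqrt\eta$.

\paragraph{Step 3} \emph{The normal.} Let $X:=2x/(1+|x|^2)$. Then $\int_B\dv X=n\omega_n$, and $\dv X$ is a Lipschitz function of $|x|^2$. By \eqref{Eq:Moment} and $|E|=|B|$ we get $\int_E\dv X\ge n\omega_n-C\eta$. Therefore
\[
\int_{\partial^*E}\frac{|\nu-x|^2}{1+|x|^2}=\int_{\partial^*E}(1-X\cdot\nu)=P(E)-\int_E\dv X\le C\eta,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The scalar curvature enters in the following computation.

\begin{Prop}\label{Prop:Flat}
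There are $\eps_0,C>0$ with the following property. Let $g=\xi+h$ be a smooth metric near $\bar B_R$, with $|h|+|\partial h|\le\eps\le\eps_0$ and $Sc_g\le\sigma$ on $\bar B_R$. Then every normalized $E\subset B_R$ satisfies
\[
P_g(E)\ge c_nV_g(E)^{\frac{n-1}n}-\frac{\omega_n\sigma}{2(n+2)}-C\eps^{6/5}.
\]
\end{Prop}

\begin{proof}
Traces, divergences and integrals are Euclidean. Let $A:=(\tr h)\mathrm{Id}-h$, so that $\tr A=(n-1)\tr h$. The densities of $V_g$ and $P_g$ are
\[
\sqrt{\det g}=1+\tfrac12\tr h+O(\eps^2),\qquad\sqrt{\det g}\,\sqrt{g^{ij}\nu_i\nu_j}=1+\tfrac12A\nu\cdot\nu+O(\eps^2).
\]
Hence
\[
P_g(E)-(n-1)V_g(E)=\omega_n+\delta+\frac12\left(\int_{\partial^*E}A\nu\cdot\nu-\int_E\tr A\right)+O\bigl(\eps^2(1+\delta)\bigr).
\]
Since $\dv(Ax)=\tr A+x\cdot\dv A$, the term in parentheses equals
\[
\int_Ex\cdot\dv A+\int_{\partial^*E}A(\nu-x)\cdot\nu=\int_Bx\cdot\dv A+O\bigl(\eps\delta^{1/6}+\eps\delta\bigr),
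\]
by Lemma \ref{Lem:Round}. Young's inequality gives $C\eps\delta^{1/6}\le\frac\delta2+C'\eps^{6/5}$, and $C\eps\delta\le\frac\delta2$ if $\eps_0$ is small. So the deficit absorbs the errors:
\begin{equation}\label{Eq:Linear}
P_g(E)-(n-1)V_g(E)\ge\omega_n+\frac12\int_Bx\cdot\dv A-C\eps^{6/5}.
\end{equation}

In coordinates, $Sc_g=g^{ij}(\partial_k\Gamma^k_{ij}-\partial_j\Gamma^k_{ik})+O(|\partial g|^2)$. Moving $g^{ij}$ inside the derivatives, we find $Sc_g=\dv W+O(\eps^2)$, where
\[
W^k:=g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ij}=\partial_ih_{ik}-\partial_k\tr h+O(\eps^2)=-(\dv A)_k+O(\eps^2).
\]
Multiply by $1-|x|^2$, which is positive in $B$ and vanishes on $\partial B$, and integrate by parts:
\[
-2\int_Bx\cdot\dv A=\int_B(1-|x|^2)Sc_g+O(\eps^2)\le\frac{2\omega_n\sigma}{n+2}+C\eps^2.
\]
Insert this in \eqref{Eq:Linear}. The arithmetic-geometric mean inequality $\omega_n+(n-1)V\ge c_nV^{\frac{n-1}n}$ then gives the claim.
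\end{proof}

From here until the end of the proof of Theorem \ref{Res:Bound}, $(M,g)$ satisfies the hypotheses of that theorem. Note that $|S_g|\le n\Lambda$. Take the chart of Theorem \ref{Thm:Anderson} at a point $p$, with $\alpha=\frac78$. A linear change of variables makes $g_{ij}(0)=\delta_{ij}$, and the substitution $x^k\mapsto x^k-\frac12\Gamma^k_{ij}(0)x^ix^j$ then makes $\partial g_{ij}(0)=0$. Both changes have bounded coefficients, so the $C^{1,\alpha}$ bound persists on a smaller ball of controlled radius. Thus there are $\rho\in(0,i_0)$ and $C$, depending only on $n,\Lambda,i_0$, such that every $p$ is the origin of a chart in which $g=\xi+h$ satisfies
\begin{equation}\label{Eq:Chart}
|h(x)|\le C|x|^{15/8},\qquad|\partial h(x)|\le C|x|^{7/8},\qquad\tfrac14\xi\le g\le4\xi\qquad\text{on }B_{3\rho}.
\end{equation}
In this chart $B_g(p,s)\subset B_{2s}$ for $s\le\rho$. The Euclidean isoperimetric inequality therefore gives
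\begin{equation}\label{Eq:Crude}
P_g(F)\ge b_nV_g(F)^{\frac{n-1}n}\quad\text{for }F\subset B_g(p,\rho),\qquad b_n:=4^{1-n}c_n.
\end{equation}

\begin{Prop}[Small diameters]\label{Prop:Local}
For every $D>0$ there are $v_D,C_*>0$, depending only on $n,\Lambda,i_0,D$, such that \eqref{Eq:Main} holds for every finite perimeter set of volume $v\in(0,v_D]$ and diameter at most $Dv^{1/n}$.
\end{Prop}

\begin{proof}
Let $E$ be such a set. For small $v$ it lies in the chart \eqref{Eq:Chart} centered at any one of its points. In that chart define $r$ by $|E|=\omega_nr^n$. Since $r^n$ is comparable to $v$, there is $R=R(n,D)\ge1$ such that $E$ and its Euclidean barycenter $z$ lie in $B_{Rr/2}$. The set $(E-z)/r\subset B_R$ is normalized. The metric with coefficients $g_{ij}(z+rx)$ is the pullback of $r^{-2}g$. For small $v$ it satisfies the hypotheses of Proposition \ref{Prop:Flat} with $\eps=Cr^{15/8}$ and $\sigma=S_gr^2$. As $\frac{15}8\cdot\frac65=\frac94$, scaling back gives
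\[
P_g(E)\ge c_nv^{\frac{n-1}n}-r^{n-1}\left(\frac{\omega_nS_g}{2(n+2)}\,r^2+Cr^{9/4}\right).
\]
Finally $v=\omega_nr^n\bigl(1+O(r^{15/8})\bigr)$, so that $\frac{\omega_n}{2(n+2)}r^{n+1}=c_n\gamma_nv^{\frac{n+1}n}\bigl(1+O(r^{15/8})\bigr)$. This proves \eqref{Eq:Main}.
\end{proof}

\section{A counterexample of small volume contains one of small diameter}

\begin{Lemma}\label{Lem:Subset}
Let $\lambda\ge1/\rho$, and let $\Omega\subset M$ have finite volume and satisfy $P_g(\Omega)<\lambda V_g(\Omega)$. Then there is $E\subset\Omega$ with
\[
P_g(E)<\lambda V_g(E),\qquad\diam E\le L\,\lambda^nV_g(\Omega)\,V_g(E)^{1/n},
\]
where $L$ depends only on $n$.
\end{Lemma}

\begin{proof}
Minimize $J(F):=P_g(F)-\lambda V_g(F)$ among the measurable subsets $F$ of $\Omega$. A minimizing sequence has bounded perimeters, so along a subsequence the indicator functions converge almost everywhere. They are dominated by the indicator of $\Omega$, so the volumes converge. By lower semicontinuity of the perimeter there is a minimizer $F$, and $J(F)\le J(\Omega)<0$. After removing a null set, we may assume that every ball centered at a point of $F$ meets $F$ in positive volume.

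Fix $p\in F$, and put $U_s:=B_g(p,s)$ and $m(s):=V_g(F\cap U_s)$. For almost every $s\in(0,\rho)$,
\[
P_g(F\cap U_s)=P_g(F)-P_g(F\setminus U_s)+2m'(s)\le\lambda m(s)+2m'(s),
\]
because $J(F)\le J(F\setminus U_s)$. By \eqref{Eq:Crude}, the positive nondecreasing function $u:=m^{1/n}$ satisfies $2nu'+\lambda u\ge b_n$. Integrating over $(0,1/\lambda)$ gives $(2n+1)u(1/\lambda)\ge b_n/\lambda$. With $\kappa:=b_n/(2n+1)$, this reads
\begin{equation}\label{Eq:Density}
V_g\bigl(F\cap B_g(p,1/\lambda)\bigr)\ge(\kappa/\lambda)^n\qquad\text{for all }p\in F.
\end{equation}

Choose a maximal family of disjoint balls $B_g(p_i,1/\lambda)$ with $p_i\in F$. By \eqref{Eq:Density} it has $N\le\kappa^{-n}\lambda^nV_g(\Omega)$ members, and by maximality the balls $B_g(p_i,2/\lambda)$ cover $F$. The connected components of $\bigcup_iB_g(p_i,3/\lambda)$ thus divide $F$ into finitely many pieces, of diameter at most $6N/\lambda$ and at mutual distance at least $1/\lambda$. The functional $J$ is additive over these pieces, so one of them, say $E$, has $J(E)<0$. It contains some $F\cap B_g(p_i,1/\lambda)$, so $1/\lambda\le V_g(E)^{1/n}/\kappa$ by \eqref{Eq:Density}. The lemma follows with $L=6\kappa^{-n-1}$.
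\end{proof}

\section{Isoperimetric comparison in mild bounded geometry}

\begin{proof}[Proof of Theorem \ref{Res:Bound}]
Let $D:=L(2c_n)^n$, and take $v_D$ and $C_*$ from Proposition \ref{Prop:Local}. Write the right side of \eqref{Eq:Main} as $vf(v)$, where
\[
f(v):=c_nv^{-\frac1n}\left(1-\gamma_nS_gv^{\frac2n}-C_*v^{\frac9{4n}}\right).
\]
Choose $v_*\le v_D$, depending only on $n,\Lambda,i_0$, so that on $(0,v_*]$ the function $f$ is decreasing and $1/\rho\le f(v)\le2c_nv^{-1/n}$.

Suppose that $\Omega$ has volume $v\in(0,v_*]$ and that $P_g(\Omega)<vf(v)$. Lemma \ref{Lem:Subset} with $\lambda=f(v)$ provides a subset $E$, of volume $w\in(0,v]$, such that
\[
\diam E\le Dw^{1/n},\qquad P_g(E)<wf(v)\le wf(w).
\]
This contradicts Proposition \ref{Prop:Local}.
\end{proof}

Recall that in any Riemannian manifold the geodesic ball of radius $t$ about $p$ has volume $\omega_nt^n\bigl(1-\frac{Sc_g(p)}{6(n+2)}t^2+O(t^4)\bigr)$ and perimeter $n\omega_nt^{n-1}\bigl(1-\frac{Sc_g(p)}{6n}t^2+O(t^4)\bigr)$. In terms of its volume $v$, its perimeter is therefore
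\begin{equation}\label{Eq:Balls}
c_nv^{\frac{n-1}n}\left(1-\gamma_nSc_g(p)v^{\frac2n}+O_p\bigl(v^{\frac4n}\bigr)\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Res:Comparison}]
The eigenvalues of $Ric_g$ are at least $(n-1)k$, and their sum is less than $n(n-1)k_0$. Hence $|Ric_g|\le\Lambda g$ with $\Lambda=\Lambda(n,k,k_0)$, and Theorem \ref{Res:Bound} applies. Put $G:=n(n-1)k_0-S_g$, so that $0<G\le n(n-1)(k_0-k)$. Subtract from \eqref{Eq:Main} the expansion \eqref{Eq:Balls} for the space form. We obtain $v_1,C>0$, depending only on $n,k,k_0,i_0$, such that
\[
P_g(\Omega)-I_{k_0}(v)\ge c_nv^{\frac{n+1}n}\left(\gamma_nG-Cv^{\frac1{4n}}\right)\qquad\text{if }0<v=V_g(\Omega)\le v_1.
\]
If $c=c(n,k,k_0,i_0)$ is small enough, then $v\le cG^{4n}$ implies both $v\le v_1$ and $Cv^{\frac1{4n}}<\gamma_nG$.
\end{proof}

\begin{Rem}
Theorem \ref{Thm:Anderson} was used only to obtain \eqref{Eq:Chart}. On a compact manifold normal coordinates already satisfy \eqref{Eq:Chart}, so the argument derives Theorem \ref{Thm:Druet} without Anderson's theorem.
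\end{Rem}

\section{Expansion of the isoperimetric profile}

\begin{proof}[Proof of Corollary \ref{Cor:Expansion}]
As in the preceding proof, the Ricci curvature is bounded on both sides. Write $I_M(v)=c_nv^{\frac{n-1}n}\bigl(1-\gamma_ns(v)v^{\frac2n}\bigr)$. Theorem \ref{Res:Bound} gives $\limsup_{v\to0^+}s(v)\le S_g$. Comparison with the balls \eqref{Eq:Balls} gives $\liminf_{v\to0^+}s(v)\ge Sc_g(p)$ for every $p\in M$. Hence $s(v)\to S_g$.
\end{proof}

\end{document}
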